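\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{{\cal G}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cC}{{\cal C}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{Assumption}[theo]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{Grains in sandpiles and the probabilistic representation of
irregular porous media type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Summary:} Blanchard, R\"ockner and Russo attached a non-linear diffusion
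to a porous media type equation with discontinuous coefficient, and proposed
it as the motion of one point of a self-organized critical medium. We prove
that the grains of lattice sandpiles do move in this way. In any dimension,
for an arbitrary non-anticipating toppling rule with finite speed and square
integrable heights, every scaling limit of the motion of a typical grain is
the diffusion whose variance is the macroscopic activity divided by the
macroscopic density. The same holds for instantaneous avalanches if the
limiting activity is square integrable. The proof uses no invariant measure,
local equilibrium or abelian property. For the Bak--Tang--Wiesenfeld pile in
its critical state, we deduce that a grain dropped at any interior point
converges to an explicit diffusion, and we prove the exponential law of
residence times predicted by Dhar and Pradhan.

\medskip
{\bf AMS-classification}: 60K35, 60F17, 60H30, 82C22, 35K65

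\medskip

\section{Introduction}

This paper concerns the microscopic meaning of the probabilistic
representation of the equation
\begin{equation}\label{PME}
\partial_t u\in\tfrac12\Delta\beta(u)\quad\text{on }(0,T)\times\R^d,
\qquad u(0,\cdot)=u_0 .
\end{equation}

\begin{Assumption}\label{Abeta}
The function $\beta:\R_+\to\R_+$ is non-decreasing, with
$\beta(r)\le\Lambda r$, and its jumps are filled in when it appears in an
inclusion. The initial condition $u_0$ is a bounded probability density.
\end{Assumption}

Write $\beta(r)=\Phi^2(r)r$. The guiding example is $\Phi=\one_{(e_c,\infty)}$.
It goes back to the continuum description of self-organized criticality (SOC)
by B\'antay and J\'anosi \cite{BJ}. Blanchard, R\"ockner and Russo \cite{BRR}
represented the solution of \eqref{PME} by the non-linear diffusion
\begin{equation}\label{NLSDE}
Y_t=Y_0+\int_0^t\Phi(u(s,Y_s))\,dW_s,\qquad
\text{$Y_t$ has density }u(t,\cdot),
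\end{equation}
and proved existence and uniqueness in law when $d=1$ and $\Phi$ is bounded
away from zero. They intended $Y$ as a model for one point of the medium.

The theory of such equations, which began with McKean \cite{McK}, has since
been extended to degenerate coefficients and to higher dimensions; see
\cite{BaRR,BeR,BR20,BR23}. In these works the process is built from the PDE.
But the systems which display SOC are lattice models: the sandpiles of Bak,
Tang and Wiesenfeld (BTW) \cite{BTW}, of Zhang \cite{Zh} and of Manna
\cite{Ma}, and activated random walk \cite{Ro}. The question which remains is
whether a grain in such a system really follows a diffusion like
\eqref{NLSDE}.

The closest earlier results are the following. Jourdain and M\'el\'eard
\cite{JM} derived \eqref{NLSDE}, for smooth non-degenerate $\Phi$, from
moderately interacting diffusions. For local interactions, Rezakhanlou
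\cite{Re} proved propagation of chaos for symmetric exclusion. Jara, Landim
and Sethuraman \cite{JLS} obtained a diffusion of the form \eqref{NLSDE} as
the limit of a given particle in one-dimensional zero-range processes. The last
two works rest on explicit product invariant measures and local equilibrium,
which are not available for sandpiles. Ba\v nas, Gess and Neu\ss\ \cite{BGN}
proved convergence of the density for one-dimensional Zhang and BTW models in
which a toppling moves a vanishing amount of mass; they do not consider
trajectories. In physics, self-diffusion in stationary sandpiles was studied
in \cite{dC}. Dhar and Pradhan \cite{DP} argued that a grain in a slowly
driven critical pile diffuses at a rate proportional to the local mean number
of topplings. They supported this by simulations and deduced from it that,
under uniform driving, the residence time is exponential.

Here is the principle which we shall establish. Let $u$ be the macroscopic
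density of a pile and $\eta$ its macroscopic {\it activity}, that is, the
suitably scaled mass emitted per unit time and volume. If topplings have no
preferred direction, conservation of mass gives
$\partial_tu=\frac12\Delta\eta$, up to sources. The candidate for the motion
of a grain is
\begin{equation}\label{SDE}
dY_t=\sqrt{\frac{\eta(t,Y_t)}{u(t,Y_t)}}\;dW_t ,
\end{equation}
which is \eqref{NLSDE} when $\eta\in\beta(u)$.

\begin{rem}
Conservation of mass only indicates that \eqref{SDE} has the right one-time
marginals, as in Gy\"ongy's mimicking theorem \cite{Gy}. A mixture of slow and
fast independent walkers also satisfies $\partial_tu=\frac12\Delta\eta$, and
none of its particles follows \eqref{SDE}. One has to show that a grain
forgets its past, although the topplings which move it are strongly correlated
in space and time.
\end{rem}

Our results hold in every dimension.
\begin{enumerate}
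\item We allow any non-anticipating rule for deciding when, where and how much
mass topples. Under Assumption \ref{H}, every limit of the law of a typical
grain, conditioned on the whole history of the pile, is the diffusion
\eqref{SDE}. This diffusion is determined by the density and the sources. So a
hydrodynamic limit always implies propagation of chaos on path space; see
Theorem \ref{Main}. The assumption holds for the conservative BTW, Zhang and
Manna models and for activated random walk, out of equilibrium and at all
densities; see Corollary \ref{Classical}.

\item If the hydrodynamic limit solves \eqref{PME}, the grains converge to the
solution of \eqref{NLSDE}. For every $\beta$ as in Assumption \ref{Abeta},
however degenerate or discontinuous, this happens for an explicit automaton;
see Theorem \ref{TPME}.

\item In the slowly driven BTW pile in its critical state, a grain dropped at
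any given interior point converges to an explicit diffusion, and its residence
time converges to the exit time. This proves the prediction of \cite{DP} for
the BTW model; see Theorem \ref{TBTW}.
\end{enumerate}
We do not prove a constitutive law $\eta\in\beta(u)$ for the original Zhang or
Manna dynamics. The point of item 1 is that the motion of the grains can be
identified without one.

The proof turns the uniqueness argument of \cite{BRR}, itself inspired by
Brezis and Crandall \cite{BC}, into a microscopic estimate. Give each grain a
real weight which depends on its past. Whatever the toppling rule, the
$H^{-1}$ energy of the weighted mass decreases in mean. In the limit, the
weighted density and the weighted activity therefore have a non-negative scalar
product, {\it for every choice of weights}. By an argument of Minty type, this
forces all the grains at a macroscopic point to have the same speed. Discrete
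$H^{-1}$ estimates have been used before to identify limiting densities, for
instance in \cite{FS,GQ,BMM,BGN}. Their use with path-dependent weights, in
place of local equilibrium, seems to be new.

Section 2 collects preliminaries. Section 3 introduces the sandpiles and proves
the energy inequality and tightness. Section 4 contains the representation
theorem and its two applications.

\section{Preliminaries}

Throughout, $T>0$ is fixed and $D$ is either $\R^d$ or a bounded connected
Lipschitz domain. Brownian motion therefore leaves $\bar D$ immediately after
hitting $\partial D$. We set $D_N=D\cap N^{-1}\Z^d$. Functions on $D$ or $D_N$
are extended by zero. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the
scalar product and the norm of $L^2(D)$, and also of $\ell^2(D_N)$ with weight
$N^{-d}$ per site. For a measure $\Pi$, $\Pi[F]$ is the integral of $F$ and
$|\Pi|$ is the total mass.

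Let $S$ be the average over the $2d$ lattice neighbours. Set $L_N=dN^2(I-S)$
and $L=-\frac12\Delta$, both with Dirichlet conditions. The semigroups
$P^N_\eps=e^{-\eps L_N}$ and $P_\eps=e^{-\eps L}$ have kernels $p^N_\eps$ and
$p_\eps$ with respect to these scalar products, and
\begin{equation}\label{LLT}
p^N_\eps\le C\eps^{-d/2},\qquad
p^N_\eps(x_N,y_N)\to p_\eps(x,y)\quad\text{if }x_N\to x,\ y_N\to y .
\end{equation}
For $D=\R^d$ this is the local limit theorem. For bounded $D$ one combines it
with Hunt's formula for the killed kernel and Donsker's theorem. At boundary
points one uses symmetry and the fact that $p^N_\eps(x,y)$ is at most
$C\eps^{-d/2}$ times the probability that the walk from $x$ survives until
time $\eps/2$. For $\varphi\in C_c(D)$, the function $P_\eps\varphi$ is
bounded, smooth in $D$, continuous on $\bar D$ and zero on $\partial D$.

We shall work with the truncated Green operator
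$K_\eps=\int_0^\eps P^N_r\,dr$. It satisfies
\begin{equation}\label{K}
L_NK_\eps=I-P^N_\eps,\qquad 0\le K_\eps\le\eps I,\qquad 0\le L_NK_\eps\le I .
\end{equation}

\begin{lemma}\label{Cost}
Let $x\in D_N$. Let $f(y)\ge0$ be given for the neighbours $y$ of $x$, with sum
$e$. Let $v$ be the restriction to $D_N$ of $w=\sum_yf(y)(\one_y-\one_x)$. Then
$$dN^2\la v,K_\eps v\ra\le
N^{-d}\Big(2e^2-\tfrac12\Big(e^2-\sum_yf(y)^2\Big)\Big).$$
\end{lemma}

\begin{proof}
Identify the lattice with $\Z^d$. For a finitely supported $g$ with sum zero,
put
$$|g|_*^2=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}
\frac{|\hat g(\xi)|^2}{1-\frac1d\sum_i\cos\xi_i}\,d\xi .$$
With $\varphi=K_\eps v$, \eqref{K} and Plancherel's formula give
$$\la v,K_\eps v\ra\le2\la v,\varphi\ra-\la\varphi,L_N\varphi\ra
\le(dN^2)^{-1}N^{-d}|w|_*^2 .$$
By symmetry between the coordinates, $|\one_y-\one_x|_*^2=2$. Since the
denominator is at most $2$, we have $|\one_y-\one_{y'}|_*^2\ge1$ for
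$y\ne y'$. The result follows from the identity
$|w|_*^2=2e^2-\frac12\sum_{y,y'}f(y)f(y')|\one_y-\one_{y'}|_*^2$.
\end{proof}

The next lemma is the uniqueness argument of \cite{BC,BRR,BeR}, in the form
which we need.

\begin{lemma}\label{Uniq}
Let $z,\zeta\in L^2((s,T)\times D)$, with $z\zeta\ge0$ a.e. Suppose that for
each $\eps>0$ we have $P_\eps z_t=-\int_s^tLP_\eps\zeta_r\,dr$ for a.e.\ $t$.
Then $z=0$.
\end{lemma}

\begin{proof}
Let $\lambda>0$. Differentiate $\la P_\eps z_t,(\lambda+L)^{-1}P_\eps z_t\ra$,
integrate in time and let $\eps\to0$. For a.e.\ $t$,
$$\la z_t,(\lambda+L)^{-1}z_t\ra
=-2\int_s^t\la z_r,L(\lambda+L)^{-1}\zeta_r\ra\,dr .$$
The left-hand side is non-negative and increases as $\lambda\downarrow0$.
Since $L$ is injective, the right-hand side tends to
$-2\int_s^t\la z_r,\zeta_r\ra dr\le0$. Hence $z_t=0$.
\end{proof}

The last lemma will control the encounters of two grains.

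\begin{lemma}\label{Sticky}
Let $(Z_i)_{i\ge0}$ be a process in $\Z^d$. Suppose that, given the past,
$Z_{i+1}$ is a uniform neighbour of $Z_i$ if $Z_i\ne0$, and is non-zero with
probability at least $\kappa>0$ if $Z_i=0$. Then, for integers $\ell,R\ge1$,
$$\E\,\#\{\ell\le i\le R\ell:\ Z_i=0\}\le C(d,\kappa,R)\,\ell^{1-d/2}.$$
\end{lemma}

\begin{proof}
Let $\xi_j$ be independent exponential variables of mean $1$, independent of
$Z$, and let $r_i=\sum_{j<i}\xi_j\one_{\{Z_j\ne0\}}$. Let $\pi_t$ be the law at
time $t$ of the rate one simple random walk from $0$. Its Fourier transform is
positive, so it is maximal at $0$. With $a=\kappa\ell/8$ and $b=2R\ell+1$, put
$$\psi(r,z)=\int_{(a-r)^+}^{(b-r)^+}\pi_t(z)\,dt .$$
For $z\ne0$ we have $(\partial_r+S-I)\psi=0$. So $\psi(r_i,Z_i)$ has
conditionally centred increments when $Z_i\neq0$. When $Z_i=0$ it cannot
increase. If moreover $a\le r_i\le b-1$, it decreases in conditional mean by at
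least
$$\kappa\int_0^1\big(\pi_t(0)-\max_{z\ne0}\pi_t(z)\big)dt>0 .$$
As $\psi\ge0$, the expected number of $i$ with $Z_i=0$ and $a\le r_i\le b-1$ is
at most $C\psi(0,0)\le C\ell^{1-d/2}$.

Of two consecutive values of $Z$, at least one is non-zero with conditional
probability at least $\kappa$. By Chernoff's bound, the event
$\{r_\ell<a\}\cup\{r_{R\ell}>b-1\}$ has probability at most $Ce^{-c\ell}$.
It contributes at most $CR\ell e^{-c\ell}$ to the expectation.
\end{proof}

\section{Sandpiles with an arbitrary toppling rule}

\subsection{The pile and its grains}

\begin{defi}\label{DPile}
A {\bf sandpile} on $D_N$ consists of a filtration $(\cG_n)_{n\ge1}$, times
$0=t_0<t_1<t_2<\dots\to\infty$ and summable heights $h_n:D_N\to\R_+$, with
$t_n$ and $h_n$ measurable for $\cG_n$. Step $n$ takes place at time $t_n$ and
turns $h_n$ into $h_{n+1}$. Its type is $\cG_n$-measurable and is one of the
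following.
\begin{itemize}
\item {\it Addition.} A $\cG_n$-measurable non-negative function, possibly
zero, is added to $h_n$.
\item {\it Toppling.} One site $x_n$ emits a mass $0<e_n(x_n)\le h_n(x_n)$. The
site and the mass are $\cG_n$-measurable. The mass is divided among the
neighbours $y$ in $\cG_{n+1}$-measurable portions $f_n(x_n,y)\ge0$, with
$\E[f_n(x_n,y)\,|\,\cG_n]=e_n(x_n)/2d$.
\item {\it Sweep.} Every site $x$ emits a $\cG_n$-measurable mass
$0\le e_n(x)\le h_n(x)$, in equal portions $f_n(x,y)=e_n(x)/2d$.
\end{itemize}
Mass sent outside $D$ is lost. We put $e_n=0$ and $f_n=0$ where nothing is
emitted, and $h(t)=h_n$ for $t_{n-1}\le t<t_n$. For a toppling, we set
$q_n=\E[\sum_yf_n(x_n,y)^2\,|\,\cG_n]$. The toppling is called
{\bf $\kappa$-splitting} if
\begin{equation}\label{Split}
h_n(x_n)\ge1,\qquad q_n\le(1-\kappa)\,e_n(x_n)h_n(x_n).
\end{equation}
\end{defi}

\begin{rem}\label{Ex}
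The rule need not be local, Markovian or translation invariant. The classical
rules are as follows.
\begin{enumerate}
\item BTW: a site with $h\ge2d$ gives one unit to each neighbour.
\item Zhang: a site with $h\ge1$ gives $h/2d$ to each neighbour.
\item Manna: a site with $h\ge2$ particles sends all of them (or two of them,
in the abelian variant) to independent uniform neighbours.
\item Activated random walk: active particles jump to uniform neighbours. A
particle which is alone may fall asleep until another one arrives.
\end{enumerate}
The topplings in 1--3 are $\frac14$-splitting, and so are those in 4 when
$h\ge2$. In 3, for instance, $q=e+e(e-1)/2d\le\frac34e^2$.
\end{rem}

A {\bf grain} is an element of mass. It is born at a time $\sigma$, which is $0$
or the time of an addition. The grains at a site are interchangeable. That is,
given the whole history $\cG_\infty$, a grain is the Markov chain which at step
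$n$ jumps from $x$ to $y$ with probability $f_n(x,y)/h_n(x)$, and otherwise
stays at $x$. It stops when it leaves $D$. Let $X_t$ be its position, with
$X_t=X_\sigma$ for $t\le\sigma$. Its {\bf clock} $A_t$ is the number of its
jumps up to time $t$, divided by $dN^2$.

Let $\Omega$ be the space of triples $(\sigma,X,A)$, where $\sigma\in[0,T]$ and
$(X,A)$ is a c\`adl\`ag path on $[0,T]$ with $A$ non-decreasing. It carries the
Skorokhod topology. Let $\cF_t$ be generated by $\sigma$ and the path up to
time $t$. We sum the conditional laws of the grains born in $[0,T]$, giving
weight $N^{-d}$ to a unit of mass. This defines a random finite measure $\Pi^N$
on $\Omega$.

To a finite measure $\Pi$ on $\Omega$ we attach its {\bf birth measure}
$\mu^\Pi$, the image of $\Pi$ under $(\sigma,X_0)$, and its {\bf density} and
{\bf activity}
$$u^\Pi(dt,dx)=\Pi\big[\one_{\{\sigma<t,\,X_t\in D\}}\delta_{X_t}(dx)\big]dt,
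\qquad U^\Pi(dt,dx)=\Pi\big[\delta_{X_{t-}}(dx)\,dA_t\big].$$
For $\Pi^N$ we write $\mu^N,u^N,U^N$. They can be observed without following
any grain, since
$$u^N=N^{-d}\sum_xh(t)(x)\,dt\,\delta_x,\qquad
U^N=\frac{N^{-d}}{dN^2}\sum_{t_n\le T}\sum_xe_n(x)\,\delta_{(t_n,x)} .$$

\begin{Assumption}\label{H}
We are given a sandpile on $D_N$ for each $N$. Condition (H0) holds, and so
does one of (H1), (H2). The constants do not depend on $N$.
\begin{description}
\item[(H0)] $|\Pi^N|\le C$, the measures $\E\mu^N$ are tight, and
$\E\int_0^T\|h(t)\|^2dt\le C$.
\item[(H1)] {\it Finite speed.} $D=\R^d$, and one of two cases occurs. In the
first, the processes $\sum_{t_n\le t}e_n(x)/h_n(x)$ have
$\Lambda dN^2$-Lipschitz compensators, in a filtration to which the pile is
adapted. In the second, mass moves only in sweeps at the multiples of some
$\tau_N\to0$, and $e_n\le\Lambda dN^2\tau_Nh_n$.
\item[(H2)] {\it Avalanches of any speed.} $D$ is bounded, and mass moves only
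in $\kappa$-splitting topplings, for some $\kappa>0$. Every limit in law of
$(U^N)$ has the form $\eta\,dt\,dx$ with $\E\iint\eta^2<\infty$.
\end{description}
\end{Assumption}

Under the mean measure $\E\Pi^N$, each jump of the grain is uniform given its
past. Hence
\begin{equation}\label{Skel}
X_t=X_0+B^N(A_t),
\end{equation}
where $B^N$ is a simple random walk, rescaled so as to converge to standard
Brownian motion. Under (H1), $A$ is the sum of a $\Lambda$-Lipschitz process
and a process whose supremum tends to $0$ in $L^2(\E\Pi^N)$. Under (H2), $A_T$
is at most the exit time of the walk from $D$. In both cases
\begin{equation}\label{Mom}
\sup_N\E\,\Pi^N[A_T^2]<\infty ,
\end{equation}
and under (H2) the same is true of all moments.

When all masses are integers, one may also follow individual particles. At each
step and site, the prescribed departures are then allotted uniformly at random
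among the particles present. Let $\hat\Pi^N$ be $N^{-d}$ times the sum of the
Dirac masses at their trajectories.

\begin{lemma}\label{Label}
For bounded measurable $F$,
$$\E\big[(\hat\Pi^N[F]-\Pi^N[F])^2\,\big|\,\cG_\infty\big]
\le2N^{-d}\|F\|_\infty^2\,|\Pi^N| .$$
\end{lemma}

\begin{proof}
Fix the history. Let $M^i$ be the martingale obtained by conditioning the value
of $F$ for particle $i$ on the past of that particle. It is also a martingale
for the joint filtration. Consider one step and one site with $k\ge2$
particles. The sum of the increments of their martingales is
$\sum_i\psi(i,\varpi(i))$, where $\varpi$ is a uniform permutation and the rows
of $\psi$ have mean zero. By Hoeffding's formula for permutation sums, its
variance is at most $\frac1{k-1}\sum_{i,j}\psi(i,j)^2$. This is at most twice
the sum of the individual variances. If $k=1$ the increment is zero. Different
sites use independent permutations. Hence the variance of $\sum_iM^i$ is at
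most twice the sum of the variances, and there are $N^d|\Pi^N|$ particles.
\end{proof}

\subsection{The energy inequality}

Fix $0\le s<t\le T$. Let $F$ be bounded, $\cF_s$-measurable and zero on
$\{\sigma>s\}$. For $t_n>s$, let $c_n(x)$ be the average of $F$ over the mass
which is at $x$ before step $n$. On $\{t_n>s\}$ it is $\cG_n$-measurable.
Define
$$\gamma_n=e_n(h_n-e_n)+\tfrac14\big(e_n^2-q_n\big)\one_{x_n},$$
where the second term is present only for a toppling. Then $\gamma_n\ge0$, and
\begin{equation}\label{Gam}
\gamma_n\ge\tfrac\kappa4\,e_nh_n\ge\tfrac\kappa4\,e_n
\quad\text{for a $\kappa$-splitting toppling.}
\end{equation}
Primes will refer to the second factor of $\Omega\times\Omega$. Set
$$I^N_\eps=\Pi^N\otimes\Pi^N\Big[FF'\int_{(s,t]}
p^N_\eps(X_{r-},X'_{r-})\,dA_r\Big].$$

\begin{theo}\label{Energy}
Suppose that $|\Pi^N|$ is bounded and $\E|U^N|<\infty$. Let $\Xi\ge0$ be a
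bounded function of $h(0)$ and of the steps up to time $s$. Then, for every
$\eps>0$,
\begin{equation}\label{EI}
\E\Big[\frac\Xi{dN^2}\sum_{s<t_n\le t}\la c_n^2,\gamma_n\ra\Big]
\le\E\Big[\Xi\Big(\frac\eps2\|F\|_\infty^2\|h(s)\|^2+I^N_\eps\Big)\Big].
\end{equation}
\end{theo}

\begin{proof}
Put $m_n=c_nh_n$ and $Q_n=\la m_n,K_\eps m_n\ra$. Consider a step with $t_n>s$.
An addition does not change $m_n$, because $F$ vanishes on the new grains. In
the other steps, the mass which leaves $x$ carries the average weight
$c_n(x)$. So $v_n=m_{n+1}-m_n$ satisfies
$\E[v_n\,|\,\cG_n]=-(dN^2)^{-1}L_N(c_ne_n)$. By \eqref{K},
$$\E[Q_{n+1}-Q_n\,|\,\cG_n]
=\frac2{dN^2}\Big(\la P^N_\eps m_n,c_ne_n\ra-\la c_n^2,e_nh_n\ra\Big)
+\E[\la v_n,K_\eps v_n\ra\,|\,\cG_n].$$
For a toppling, we bound the last term by Lemma \ref{Cost}. For a sweep, $v_n$
equals its conditional mean. Since $L_NK_\eps L_N\le L_N\le2dN^2I$, the last
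term is then at most $2(dN^2)^{-1}\|c_ne_n\|^2$. In all cases,
$$\E[Q_{n+1}-Q_n\,|\,\cG_n]\le
\frac2{dN^2}\Big(\la P^N_\eps m_n,c_ne_n\ra-\la c_n^2,\gamma_n\ra\Big).$$
Multiply by the $\cG_n$-measurable variable $\Xi\one_{\{s<t_n\le t\}}$, take
expectations and sum over $n$. The terms
$(dN^2)^{-1}\la P^N_\eps m_n,c_ne_n\ra$ add up to $I^N_\eps$, and their absolute
values add up to at most $C_\eps|U^N|$. The final value of $Q$ is non-negative.
Its initial value is at most $\eps\|F\|_\infty^2\|h(s)\|^2$.
\end{proof}

\begin{cor}\label{Classical}
Let $D=\R^d$ and suppose that no mass is added. Suppose that $|\mu^N|\le C$,
that $(\E\mu^N)$ is tight and that $\E\|h(0)\|^2\le C$. Then {\rm(H0)} and
{\rm(H1)} hold for
\begin{itemize}
\item the Zhang model and the original Manna model, when unstable sites topple
at rate $N^2$;
\item activated random walk with jump rate $N^2$ and any sleep rate;
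\item the BTW model with parallel updates at the multiples of $N^{-2}$, if the
initial heights are uniformly bounded.
\end{itemize}
\end{cor}

\begin{proof}
Condition (H1) is clear, and it gives $\E|U^N|\le C$. In the first two items, a
site of height $h\ge2$ emits mass at mean rate $N^2h$, in $\frac14$-splitting
topplings. Use \eqref{EI} with $F=\Xi=1$, $s=0$ and $\eps=1$, together with
\eqref{Gam} and \eqref{LLT}. This gives
$\E\int_0^T\|h(t)\one_{\{h(t)\ge2\}}\|^2dt\le C$. Also
$\|h\one_{\{h<2\}}\|^2\le2|\mu^N|$. In the last item, the heights never exceed
$\max(\sup h(0),4d)$.
\end{proof}

\subsection{Tightness}

\begin{rem}\label{Two}
Suppose that mass moves only in $\kappa$-splitting topplings. Take two grains
which are independent given the history, and average over the history. Call a
step a {\it move} if at least one of them jumps. If they are at different
sites, a move changes $N(X-X')$ by a simple random walk step. If both are at
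the toppling site, a move has probability at most $2e/h$, and they separate
with probability at least $(eh-q)/h^2\ge\kappa e/h$. So, from any stopping time
at which both are born, $N(X-X')$ observed at the successive moves satisfies
the hypothesis of Lemma \ref{Sticky} with $\kappa/2$. After the last move we
continue it as a simple random walk.
\end{rem}

\begin{prop}\label{Tight}
Under Assumption \ref{H}, the random measures $\Pi^N$ are tight. Let $\Pi$ be a
limit in law. Almost surely, it is carried by continuous paths such that $X$
stays in $\bar D$ and $A=0$ on $[0,\sigma]$. The measures $u^\Pi$ and $U^\Pi$
have densities $u$ and $\eta$, with $\E\iint(u^2+\eta^2)<\infty$.
\end{prop}

\begin{proof}
It suffices to prove that the mean measures are tight, with limits carried by
continuous paths. By (H0) and \eqref{Skel}, this reduces to the asymptotic
equicontinuity of $A$. Under (H1) we have already seen it.

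Assume (H2), and pass to a subsequence along which $U^N$ converges in law. Fix
$\delta>0$ and put $\ell=\lceil\delta dN^2\rceil$. Divide $(0,T]$ into
intervals $J$ of length $\theta$. At a step with $t_n\in J$, call a grain
{\it fast} if it has already made at least $2\ell$ and fewer than $3\ell$ jumps
during $J$. For a toppling, let $\alpha_n$ be the fraction of the mass at $x_n$
which is fast, and write $e_n,h_n$ for the values at $x_n$. For large $N$, a
grain whose clock gains more than $4\delta$ during $J$ makes $\ell$ jumps while
it is fast. Therefore
\begin{equation}\label{Fast}
\ell\;\Pi^N\Big(\max_J\int_JdA>4\delta\Big)
\le N^{-d}\sum_{t_n\le T}\alpha_ne_n .
\end{equation}

Now $N^{-2d}\sum_{t_n\in J}\alpha_n^2e_nh_n$ is the
$\Pi^N\otimes\Pi^N$-integral of the number of steps in $J$ at which both grains
are fast, both are at the same site, and the first one jumps. Consider the
first time at which both have made at least $\ell$ jumps during $J$. The pairs
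for which this time exists have mass at most $\delta^{-2}U^N(J\times D)^2$. At
that time one of the two has made exactly $\ell$ jumps. So each counted step
comes after between $\ell$ and $4\ell$ further moves. Remark \ref{Two} gives
$$\E\Big[N^{-d}\sum_{t_n\le T}\alpha_n^2e_nh_n\Big]
\le C_\delta N^2\,\E\sum_JU^N(J\times D)^2 .$$
Moreover $h_n\ge1$, and $\E[N^{-d}\sum e_n]=dN^2\,\E|U^N|\le CN^2$. Apply the
Cauchy--Schwarz inequality in \eqref{Fast}. Since all the moments of $|U^N|$
are bounded, we obtain
$$\limsup_N\E\,\Pi^N\Big(\max_J\int_JdA>4\delta\Big)
\le C_\delta\Big(\E\sum_J\Big(\iint_{J\times D}\eta\Big)^2\Big)^{1/2}
\le C_\delta\Big(\theta|D|\;\E\iint\eta^2\Big)^{1/2}.$$
Letting $\theta\to0$ proves equicontinuity.

Along a subsequence for which $\Pi^N\to\Pi$, we have jointly
$\mu^N\to\mu^\Pi$ weakly, $u^N\to u^\Pi$ vaguely on $[0,T]\times D$, and, by
\eqref{Mom}, $U^N\to U^\Pi$ weakly. The assertion on $u$ follows from (H0) by
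lower semicontinuity. The assertion on $\eta$ is part of (H2). Under (H1) the
limiting clock is $\Lambda$-Lipschitz, so $U^\Pi\le\Lambda u^\Pi$.
\end{proof}

\section{The probabilistic representation of the motion of a grain}

\subsection{The general case}

The following definition gives a precise meaning to \eqref{SDE}.

\begin{defi}\label{DDiff}
A finite measure $\Pi$ on $\Omega$, carried by continuous paths, is a
{\bf grain diffusion} if the following conditions hold.
\begin{enumerate}
\item $u^\Pi$ and $U^\Pi$ have densities $u,\eta\in L^2((0,T)\times D)$, and
$\eta=0$ a.e.\ on $\{u=0\}$.
\item $X$ stays in $\bar D$ and stops when it hits $\partial D$. The process
$X-X_0$ is an $(\cF_t)$-local martingale with $[X^i,X^j]=\delta_{ij}A$.
\item $A_t=\int_0^t\one_{\{\sigma<r,\,X_r\in D\}}\,\frac\eta u(r,X_r)\,dr$ for
all $t$, $\Pi$-a.e.
\end{enumerate}
\end{defi}

\begin{prop}\label{PUniq}
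There is at most one grain diffusion with a given birth measure $\mu$ and a
given density $u$.
\end{prop}

\begin{proof}
Let $\varphi\in C_c(D)$, let $s<t$, and let $F$ be bounded and
$\cF_s$-measurable. Apply It\^o's formula up to the exit from compact subsets
of $D$. Since $LP_\eps\varphi$ and $\eta$ are square integrable, dominated
convergence gives
\begin{equation}\label{Ito}
\Pi\big[F\big(P_\eps\varphi(X_t)-P_\eps\varphi(X_s)\big)\big]
=-\Pi\Big[F\int_s^tLP_\eps\varphi(X_r)\,dA_r\Big].
\end{equation}
The case $F=1$, $s=0$ shows that $\mu$ and $u$ determine
$\int_0^tLP_\eps\eta_r\,dr$. As $LP_\eps$ is injective, they determine $\eta$.

Let $\Pi$ and $\tilde\Pi$ have the same $\mu$ and $u$, and let
$0=s_0<s_1<\dots$. We show by induction on $k$ that the two laws of
$(\sigma,X_{s_0},\dots,X_{s_k})$ agree on $\{X_{s_k}\in D\}$. This is true for
$k=0$. Assume it for $k$ and put $s=s_k$. Let $F$ be a bounded function of this
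vector which vanishes unless $X_s\in D$. For $t\ge s$, define a signed measure
on $D$ by
$$z_t(dx)=(\Pi-\tilde\Pi)\big[F\,\delta_{X_t}(dx)\big].$$
Then $z_s=0$. The contributions of $\{\sigma\ge t\}$ cancel, because they
depend only on $\mu$. So $z$ has a density with $|z|\le2\|F\|_\infty u$, and
$\zeta=(\eta/u)z$ satisfies $|\zeta|\le2\|F\|_\infty\eta$. By \eqref{Ito} and
Lemma \ref{Uniq}, $z_t=0$ for a.e.\ $t$. By continuity of the paths this holds
for all $t$, which completes the induction. Thus the paths killed on
$\partial D$ have the same law, and so do the stopped paths.
\end{proof}

We can now state the main result.

\begin{theo}\label{Main}
Suppose that Assumption \ref{H} holds.
\begin{enumerate}
\item The sequence $(\Pi^N)$ is tight, and each of its limits in law is almost
surely a grain diffusion.
\item If $\mu^N$ and $u^N$ converge in probability to deterministic limits,
then $\Pi^N$ converges in probability to the unique grain diffusion $\Pi$ with
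this birth measure and this density.
\item For integer masses, both statements also hold for the empirical measures
$\hat\Pi^N$. In the situation of item 2, if $\Pi\ne0$, any fixed number of
particles chosen uniformly at random converge in law to independent processes
with law $\Pi/|\Pi|$.
\end{enumerate}
\end{theo}

\begin{proof}
Item 2 follows from item 1 and Proposition \ref{PUniq}. Item 3 then follows
from Lemma \ref{Label}, since $\hat\Pi^N$ and $\Pi^N$ have the same mean
measure. To prove item 1, take a subsequence along which $\Pi^N\to\Pi$ in law,
and let $u,\eta$ be as in Proposition \ref{Tight}. By \eqref{Mom}, we may pass
to the limit in functionals which are bounded by $C(1+A_T)$ and converge
continuously at continuous paths.

Let $\cC_s$ be the set of the functions
$g(\sigma,X_{r_1},A_{r_1},\dots,X_{r_k},A_{r_k})$, where $r_i\le s$ and $g$ is
continuous with compact support. Let $\cC^0_s$ consist of those for which the
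support of $g$ lies in $\{\sigma<s\}$.

\medskip
{\it Step 1: the martingale property.} Let $F\in\cC_s$, $t>s$ and
$\varphi\in C_c^\infty(\R^d)$. As before, let $c_n(x)$ be the average of $F$
over the mass at $x$. Then
$$\Pi^N\big[F(\varphi(X_t)-\varphi(X_s))\big]
=N^{-d}\sum_{s<t_n\le t}\sum_{x,y}c_n(x)f_n(x,y)\big(\varphi(y)-\varphi(x)\big).$$
If $f_n(x,y)$ is replaced by $e_n(x)/2d$, the right-hand side becomes
$$\Pi^N\Big[F\int_{(s,t]}\tfrac12\Delta\varphi(X_{r-})\,dA_r\Big]+O(|U^N|/N).$$
The error of this replacement is a sum of martingale differences, indexed by
the topplings. Its second moment is at most
$$CN^{-2d-2}\,\E\sum_{t_n\le T}e_n(x_n)h_n(x_n)
\le C\,\E\,\Pi^N\otimes\Pi^N\Big[\int_0^T\one_{\{X_{r-}=X'_{r-}\}}dA_r\Big].$$
Approximate the indicator from above by continuous functions. The upper limit
of the last expectation is then bounded by the same expression for $\Pi$. That
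expression is zero, since $U^\Pi$ is absolutely continuous and the graph of
$X'$ is Lebesgue null. Hence, almost surely,
$$\Pi\Big[F\Big(\varphi(X_t)-\varphi(X_s)
-\int_s^t\tfrac12\Delta\varphi(X_r)\,dA_r\Big)\Big]=0 .$$
Countably many $F,\varphi,s,t$ suffice to conclude that, almost surely,
$X-X_0$ is a $\Pi$-local martingale with brackets $\delta_{ij}A$. It is thus a
Brownian motion run with the clock $A$. As $X$ stays in $\bar D$, it must stop
when it hits $\partial D$.

\medskip
{\it Step 2: the energy inequality in the limit.} For a bounded measurable
process $H$ on $\Omega$, define the weighted density $m^H$ and the weighted
activity $j^H$ by
$$m^H\,dt\,dx=\Pi\big[H_t\one_{\{\sigma<t,\,X_t\in D\}}\delta_{X_t}(dx)\big]dt,
\qquad j^H\,dt\,dx=\Pi\big[H_t\,\delta_{X_t}(dx)\,dA_t\big].$$
They satisfy
\begin{equation}\label{Dom}
|m^H|\le\|H\|_\infty\,u,\qquad|j^H|\le\|H\|_\infty\,\eta .
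\end{equation}
Put $\kappa_0=0$ under (H1) and $\kappa_0=\kappa/4$ under (H2). Fix $s_0$,
$F\in\cC^0_{s_0}$ and $k\in\R$. We claim that, almost surely,
\begin{equation}\label{w}
w_r:=\la m^F_r,j^F_r\ra-\kappa_0\int_D\big(2kj^F_r-k^2\eta_r\big)dx\ge0
\quad\text{for a.e. }r>s_0 .
\end{equation}

By (H0) and Fatou's lemma, $\liminf_N\E\|h(s)\|^2<\infty$ for a.e.\ $s$. Take
such an $s>s_0$, and $t>s$. Let $\Xi(\Pi)$ be a bounded, continuous,
non-negative function of finitely many $\Pi[G]$ with $G\in\cC^0_s$. Then
$\Xi(\Pi^N)$ depends only on $h(0)$ and the steps up to time $s$, so Theorem
\ref{Energy} applies. By \eqref{Gam},
$c_n^2\gamma_n\ge\kappa_0(2kc_n-k^2)e_n$. Hence
$$\kappa_0\,\E\Big[\Xi(\Pi^N)\,\Pi^N\big[(2kF-k^2)(A_t-A_s)\big]\Big]
\le C\eps\,\E\|h(s)\|^2+\E\big[\Xi(\Pi^N)I^N_\eps\big].$$
Let $N\to\infty$. By \eqref{LLT}, the last term converges to
$\E[\Xi(\Pi)\int_s^t\la P_\eps m^F_r,j^F_r\ra dr]$. Then let $\eps\to0$, using
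\eqref{Dom} and $\E\iint(u^2+\eta^2)<\infty$. We obtain
$$\E\Big[\Xi(\Pi)\int_s^tw_r\,dr\Big]\ge0 .$$
The sets $\cC^0_s$ increase with $s$, so this extends to all $s\ge s_0$. The
variables $\Pi[G]$, $G\in\cC^0_t$, determine the restriction of $\Pi$ to
$\cF_t$ on $\{\sigma<t\}$, and therefore determine $\int_{s_0}^tw_rdr$. So this
integral is a submartingale in the filtration which they generate. It is
continuous and of finite variation, so its martingale part vanishes and it is
non-decreasing. This proves \eqref{w}.

\medskip
{\it Step 3: predictable weights.} Fix a realization of $\Pi$ for which Step 1
holds, and for which \eqref{w} holds whenever $s_0$, $k$ and the $r_i$ are
rational and $g$ belongs to a fixed countable dense set. Consider a process
$H=\sum_iF_i\one_{(s_i,s_{i+1}]}$ built from such functions
$F_i\in\cC^0_{s_i}$. Integrating \eqref{w} gives, for all $k$,
\begin{equation}\label{Pos}
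\iint m^Hj^H\ge\kappa_0\iint\big(2kj^H-k^2\eta\big).
\end{equation}
The finite measure $\nu=(\one_{\{\sigma<t\}}dt+dA_t)\,d\Pi$ is carried by
$\{\sigma<t\}$. So every bounded predictable process is the limit in $L^1(\nu)$
of a uniformly bounded sequence of such simple processes. Along the sequence,
$m^H$ and $j^H$ converge in $L^1$, and hence in $L^2$ by \eqref{Dom}. Thus
\eqref{Pos} holds for every bounded predictable $H$.

\medskip
{\it Step 4: identification of the clock.} Fix Borel versions of $u$ and
$\eta$. We first check that $\eta=0$ a.e.\ on $\{u=0\}$. Under (H1) we know that
$\eta\le\Lambda u$. Under (H2), take $H_t=\one_{\{u(t,X_t)=0\}}$. Then $m^H=0$
and $j^H=\eta\one_{\{u=0\}}$. Divide \eqref{Pos} by $k>0$ and let
$k\downarrow0$; this gives $\iint j^H=0$.

Now let $G$ be bounded and predictable, let $\vartheta$ be rational, and let
$E$ be a Borel subset of $(0,T)\times D$. Apply \eqref{Pos} with $k=0$ and
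$H_t=\one_E(t,X_t)(G_t-\vartheta)$. We get
$$\iint_E(m^G-\vartheta u)(j^G-\vartheta\eta)\ge0 .$$
So, almost everywhere, the integrand is non-negative for all rational
$\vartheta$. Where $u\eta>0$, no rational can lie strictly between $m^G/u$ and
$j^G/\eta$, so these two ratios are equal. Together with \eqref{Dom}, this shows
that $u\,j^G=\eta\,m^G$ a.e. Integrating,
$$\Pi\Big[\int_0^TG_t\,u(t,X_t)\,dA_t\Big]
=\Pi\Big[\int_0^TG_t\,\eta(t,X_t)\one_{\{\sigma<t,\,X_t\in D\}}dt\Big].$$
Both sides are finite, because $\iint u\eta<\infty$. As $G$ is arbitrary, the
process
$$\int_0^tu(r,X_r)\,dA_r-\int_0^t\eta(r,X_r)\one_{\{\sigma<r,\,X_r\in D\}}dr$$
is a continuous martingale of finite variation. Hence it is zero. Neither
$dA_r$ nor $\one_{\{\sigma<r,X_r\in D\}}dr$ charges $\{u(r,X_r)=0\}$. We may
therefore divide by $u$, which gives item 3 of Definition \ref{DDiff}.
\end{proof}

\subsection{The porous media case}

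Let $D=\R^d$ and suppose that Assumption \ref{Abeta} holds. A solution of
\eqref{PME} is a pair $u,\eta\in L^2((0,T)\times\R^d)$ such that $u\ge0$,
$\eta\in\beta(u)$ a.e., and
$$\la u_t,\varphi\ra=\la u_0,\varphi\ra
+\tfrac12\int_0^t\la\eta_r,\Delta\varphi\ra\,dr$$
for a.e.\ $t$ and all Schwartz functions $\varphi$. By monotonicity and Lemma
\ref{Uniq}, there is at most one. As in \cite{BRR}, the coefficient $\Phi(u)$
in \eqref{NLSDE} stands for a Borel function $\chi$ with $\chi^2u\in\beta(u)$
a.e.

\begin{theo}\label{TPME}
\begin{enumerate}
\item Consider sandpiles without addition of mass which satisfy {\rm(H0)} and
{\rm(H1)}. Suppose that, in probability, the initial profiles converge weakly
to $u_0$ and $u^N$ converges to the solution of \eqref{PME}. Then $\Pi^N$
converges in probability to the law of a solution $Y$ of \eqref{NLSDE} with
initial density $u_0$. This solution is unique in law among those with density
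in $L^2((0,T)\times\R^d)$.
\item Let $\theta_N\downarrow0$, arbitrarily slowly. The hypotheses of item 1
hold for the automaton
$$h_{n+1}=h_n+\theta_N(S-I)\beta(h_n),\qquad t_n=n\theta_N/(dN^2),$$
started from the averages of $u_0$ over the lattice cells.
\end{enumerate}
\end{theo}

\begin{proof}
1. By Theorem \ref{Main}, $\Pi^N$ converges to a grain diffusion with density
$u$. By \eqref{Ito} with $F=1$, its activity is $\eta$. Hence it solves
\eqref{NLSDE} with $\chi=\sqrt{\eta/u}$, on an enlarged probability space.
Conversely, a solution of \eqref{NLSDE} with square integrable density is a
grain diffusion. By It\^o's formula its density and activity solve \eqref{PME}.
Uniqueness follows from Proposition \ref{PUniq}.

2. For large $N$, the steps are sweeps with
$e_n=\theta_N\beta(h_n)\le\Lambda\theta_Nh_n$. So (H1) holds. Choose
$M>\|u_0\|_\infty$ at which $\beta$ is differentiable. Then
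$\beta(M)-\beta(r)\le C_M(M-r)$ on $[0,M]$. If $\theta_NC_M\le1$ and
$h_n\le M$, then
$$h_{n+1}\le h_n+\theta_N\big(\beta(M)-\beta(h_n)\big)\le M .$$
So the heights are bounded, and (H0) holds.

Let $\Pi$ be a subsequential limit, with density $u$ and activity $\eta$. Viewed
as step functions, $h$ and $\beta(h)$ converge weakly in $L^2$ to $u$ and
$\eta$. Inequality \eqref{EI} with $F=\Xi=1$ and $s=0$ gives
$$(1-\Lambda\theta_N)\int_0^T\la h(t),\beta(h(t))\ra\,dt
\le C\eps+I^N_\eps+o(1).$$
Letting $N\to\infty$ and then $\eps\to0$, we get
$\limsup_N\iint h\beta(h)\le\iint u\eta$. The filled graph of $\beta$, extended
by zero to $\R_-$, is maximal monotone in $L^2$. A maximal monotone graph
contains each weak limit of its elements which satisfies this $\limsup$
inequality \cite[Proposition 2.5]{Br}. So $\eta\in\beta(u)$. By It\^o's formula,
$(u,\eta)$ solves \eqref{PME}. By uniqueness, the whole sequence $u^N$
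converges.
\end{proof}

\begin{rem}
Convergence of the density for automata of this kind was proved in \cite{BGN},
for the Zhang and BTW non-linearities on an interval, also by monotonicity.
What Theorem \ref{TPME} adds is the convergence of the trajectories.
\end{rem}

\subsection{The self-organized critical case}

Let $D$ be bounded, and let $b$ be a continuous probability density on
$\bar D$. We consider the BTW pile on $D_N$, with stable heights
$0,\dots,2d-1$, as in \cite{DP}. The initial configuration is uniform on the
recurrent configurations. At time $0$ a marked grain is dropped at a site
$y_N$. At each time $kN^{-d}$, $k\ge1$, another grain is dropped at an
independent site, chosen with probability proportional to $b$. After each
addition the pile is stabilized instantly, by parallel updates. The grains
which leave a site, and their destinations, are chosen uniformly.

We use two known facts. First, adding a grain and stabilizing preserves the
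uniform law on the recurrent configurations \cite{Dh}. Second, as a finite set
increases to $\Z^d$ in an arbitrary way, this law converges locally to a
translation invariant, tail trivial, and hence ergodic measure. For $d\ge2$
this is proved in \cite{AJ,JR}. For $d=1$ the limit is the constant
configuration $1$. Let $\rho_d>0$ be the mean height under the limit.

Let $\eta=L^{-1}b$, so that $-\frac12\Delta\eta=b$ in $D$ and $\eta=0$ on
$\partial D$. The function $a=\eta/\rho_d$ is continuous on $\R^d$ and positive
in $D$. Let $Y$ be the solution of
\begin{equation}\label{Crit}
dY_t=\sqrt{\eta(Y_t)/\rho_d}\;dW_t,\qquad Y_0=y,
\end{equation}
stopped at its exit time $\tau$ from $D$. It is a time change of Brownian
motion, and is unique in law.

\begin{theo}\label{TBTW}
Let $y_N\to y\in D$. Then the path of the marked grain converges in law to $Y$,
and its residence time $\tau^N$ in the pile converges in law to $\tau$. If $b$
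is constant and $y_N$ is chosen uniformly in $D_N$, then
$$\lim_{N\to\infty}\PP(\tau^N>t)=\exp\Big(-\frac t{\rho_d|D|}\Big),\qquad t>0 .$$
\end{theo}

\begin{rem}
Counted in added grains, the mean of this exponential law is $\rho_d|D|N^d$.
To leading order this is the mass of the pile, as predicted in \cite{DP}.
\end{rem}

\begin{proof}[Proof (of Theorem \ref{TBTW})]
{\it Step 1: typical grains.} By induction on the parallel updates, the sites
which are unstable at the same moment have the same parity, and all heights are
less than $4d$. In particular these sites are not adjacent. They can thus be
toppled one by one without changing the law of the grains. We spread each
avalanche over a time $N^{-d-1}$, which does not affect the statement. We obtain
a sandpile with $\frac14$-splitting topplings, and (H0) holds.

Between avalanches the configuration has the stationary law. Divide a compact
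part of $D$ into lattice blocks of large fixed size. Local convergence and the
ergodic theorem then show that $\la h,\varphi\ra\to\rho_d\int\varphi$ in
probability, for $\varphi\in C(\bar D)$. Hence $u^N\to\rho_d\,dt\,dx$, and
$\mu^N$ also converges to a deterministic limit.

The function $V_t=(dN^2)^{-1}\sum_{t_n\le t}e_n$ satisfies
$$L_NV_t=h(0)-h(t)+(\text{mass added during }(0,t]).$$
By Donsker's theorem, $L_N^{-1}\varphi\to L^{-1}\varphi$ uniformly. Using times
between avalanches and the monotonicity of $V$, we get
$\la V_t,\varphi\ra\to t\la b,L^{-1}\varphi\ra=t\la\eta,\varphi\ra$ in
probability. So $U^N\to\eta(x)\,dt\,dx$, and (H2) holds. By Theorem \ref{Main},
$\Pi^N$ converges to a measure under which $dA_t=a(X_t)\,dt$ after birth. Set
$$\Gamma_t=1\wedge\sup_{t\le t'\le T}
\Big|A_{t'}-A_t-\int_t^{t'}a(X_r)\,dr\Big| .$$
In view of \eqref{Mom}, we have proved that
\begin{equation}\label{Typ}
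\E\,\Pi^N\Big[\int_0^T\Gamma_t\,dA_t\Big]\to0 .
\end{equation}

\medskip
{\it Step 2: the marked grain becomes typical.} From now on $(X,A)$ refers to
the marked grain. Fix $\delta\in(0,1)$ and large integers $R,M$, and put
$\ell=\lceil\delta dN^2\rceil$. Call the grain {\it young} as long as it has
made fewer than $R\ell$ jumps. By \eqref{Skel}, the probability that it ever
ceases to be young is at most $C/(R\delta)$. Define $c_n$ on $D_N$ by
$$c_n(x)h_n(x)=N^d\,\PP(\text{the grain is young and at $x$ before step $n$}
\,|\,\cG_\infty).$$
Call the grain {\it diluted} before step $n$ if it is young and, before some
step $n'\le n$, it stood at a site where $c_{n'}\le M$. We claim that, for
$x\in D_N$,
\begin{equation}\label{Dil}
\PP(\text{the grain is diluted and at $x$ before step $n$}\,|\,\cG_\infty)
\le MN^{-d}h_n(x).
\end{equation}
If $c_n(x)\le M$, this is the definition of $c_n$. Otherwise, a diluted grain
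at $x$ was already diluted before step $n-1$. That step transports $h_{n-1}$ to
a function which is at most $h_n$. So \eqref{Dil} follows by induction.

Take a second copy of the grain, independent given the history. Count the jumps
of the first copy which have rank in $(\ell,2\ell]$ and occur when the second
copy is young and at the same site. Each of them comes after between $\ell$ and
$(R+2)\ell$ moves. By Remark \ref{Two}, their expected number is at most
$C_R\,\ell^{1-d/2}$. Since $h_n\ge1$ at a toppling site, the expected number of
jumps with rank in $(\ell,2\ell]$ which start at a site where $c_n>M$ is at most
$$M^{-1}N^dC_R\,\ell^{1-d/2}\le C_{\delta,R}\,\ell/M .$$
We apply Markov's inequality. Outside an event of probability at most
\begin{equation}\label{Bad}
C/(R\delta)+C_{\delta,R}/M,
\end{equation}
the grain is diluted from its $2\ell$-th jump on. This bound can be made
arbitrarily small by choosing first $R$ and then $M$.

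\medskip
{\it Step 3: the clock, up to a delay.} By \eqref{Dil}, the Markov property of
a grain given the history, and \eqref{Typ},
$$\E\int_0^T\one_{\{\text{diluted at }t-\}}\,\Gamma_t\,dA_t
\le M\,\E\,\Pi^N\Big[\int_0^T\Gamma_t\,dA_t\Big]\to0 .$$
The jumps with rank in $(2\ell,3\ell]$ carry a $dA$-mass of at least $\delta$.
So, with probability tending to one, there is a time $t_*\le T$ with
$A_{t_*}\le4\delta$ and $\Gamma_{t_*}\le\delta$. (If $A_T\le4\delta$, take
$t_*=T$.) For such a time,
$$\sup_{t\le T}\Big|A_t-\int_{t_*\wedge t}^ta(X_r)\,dr\Big|\le5\delta .$$
Since $\delta$ is arbitrary, $(X,A,B^N)$ is tight. Every limit $(X,A,B)$ is
continuous, $B$ is a Brownian motion, $X=y+B(A)$ stays in $\bar D$, and
$A_t=\int_{t_*\wedge t}^ta(X_r)\,dr$ for some $t_*\in[0,T]$.

\medskip
{\it Step 4: there is no delay.} Let $\xi_n$ be the position of the grain
before step $n$. Put $\Psi_n=K_\eps h_n(\xi_n)$, so that
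$0\le\Psi_n\le4d\eps$. An addition does not decrease $\Psi$. For a toppling,
\eqref{K} gives
$$K_\eps h_{n+1}=K_\eps h_n+(dN^2)^{-1}(P^N_\eps e_n-e_n).$$
If the grain is at $x_n$, it jumps to a uniform neighbour with probability
$e_n/h_n$. The conditional mean of the resulting change in $K_\eps h_{n+1}$ is
the value at $x_n$ of
$$-\frac{e_n}{h_n}\,\frac{h_{n+1}-P^N_\eps h_{n+1}}{dN^2},$$
which is at least $-e_n(x_n)/(dN^2)$. Hence, given $\cG_n$ and the past of the
grain, the mean of $\Psi_{n+1}-\Psi_n$ is at least
$$(dN^2)^{-1}\big(P^N_\eps e_n(\xi_n)-2e_n(\xi_n)\big).$$
Moreover, $(dN^2)^{-1}e_n(\xi_n)$ is at most $4d$ times the conditional mean of
the increment of $A$. Sum over the steps up to time $t$, stopping when $A$
reaches $\delta$. This yields
$$\E\Big[\one_{\{A_t<\delta\}}\int_{(0,t]\times D}
p^N_\eps(X_{r-},x)\,U^N(dr,dx)\Big]\le4d\eps+8d(\delta+N^{-2}).$$
Let $N\to\infty$, using Step 1, \eqref{LLT} and Fatou's lemma. The limiting
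process satisfies
$$\PP(A_t=0)\;t\,P_\eps\eta(y)\le4d\eps+8d\delta .$$
Let $\delta,\eps\to0$. As $\eta(y)>0$, we get $\PP(A_t=0)=0$ for each $t>0$.
Hence $t_*=0$. So $A$ is the inverse of $s\mapsto\int_0^sdr/a(y+B_r)$ until
$y+B$ leaves $D$, and it is constant afterwards. This identifies $X$ with $Y$.

\medskip
{\it Step 5: the residence time.} Fix $t>0$, and take $T>t$. We have
$\PP(\tau^N>t)=\PP(X_t\in D)$. By \eqref{Dil}, the probability that at time $t$
the grain is diluted, in $D$, and within distance $r$ of $\partial D$ is at most
$CM(r+N^{-1})$. The probability that it is not diluted at time $t$ is at most
$\PP(A_t\le3\delta)$ plus \eqref{Bad}. By Step 4 this is arbitrarily small, for
a suitable choice of $\delta,R,M$ and large $N$. So no mass accumulates at the
boundary from inside, and
$\PP(\tau^N>t)\to\PP(Y_t\in D)=\PP(\tau>t)$.

Finally let $b=1/|D|$. Let $(T_t)$ be the semigroup of $Y$ killed at $\tau$.
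Being a time change of killed Brownian motion, it is symmetric with respect to
$dx/\eta(x)$; see \cite[Section 6.2]{FOT}. We have
$\frac12a\Delta\eta=-\eta/(\rho_d|D|)$, and $\eta$ vanishes on $\partial D$. So
It\^o's formula gives $T_t\eta=e^{-t/(\rho_d|D|)}\eta$. Therefore
$$\int_DT_t1\,dx=\int_D(T_t1)\,\eta\,\frac{dx}\eta
=\int_DT_t\eta\,\frac{dx}\eta=|D|\,e^{-t/(\rho_d|D|)} .$$
The last assertion follows by dominated convergence in the starting point.
\end{proof}

\begin{rem}
For the slowly driven Manna and Zhang piles, Theorem \ref{Main} reduces the
motion of a typical grain to the convergence of the density and of the
activity. We do not prove this convergence for those two models.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AJ} S. R. Athreya, A. A. J\'arai, Infinite volume limit for the
stationary distribution of Abelian sandpile models, Comm. Math. Phys. 249
(2004).

\bibitem{BTW} P. Bak, C. Tang, K. Wiesenfeld, Self-organized criticality: an
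explanation of $1/f$ noise, Phys. Rev. Lett. 59 (1987).

\bibitem{BGN} L. Ba\v nas, B. Gess, M. Neu\ss, Stochastic partial differential
equations arising in self-organized criticality, arXiv:2104.13336.

\bibitem{BMM} V. Bansaye, A. Moussa, F. Mu\~noz-Hern\'andez, Stability of a
cross-diffusion system and approximation by repulsive random walks: a duality
approach, arXiv:2109.07146.

\bibitem{BJ} P. B\'antay, I. M. J\'anosi, Avalanche dynamics from anomalous
diffusion, Phys. Rev. Lett. 68 (1992).

\bibitem{BR20} V. Barbu, M. R\"ockner, From nonlinear Fokker--Planck equations
to solutions of distribution dependent SDE, Ann. Probab. 48 (2020).

\bibitem{BR23} V. Barbu, M. R\"ockner, Uniqueness for nonlinear Fokker--Planck
equations and for McKean--Vlasov SDEs: the degenerate case, arXiv:2203.00122.

\bibitem{BaRR} V. Barbu, M. R\"ockner, F. Russo, Probabilistic representation
for solutions of an irregular porous media type equation: the degenerate case,
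Probab. Theory Related Fields 151 (2011).

\bibitem{BeR} N. Belaribi, F. Russo, Uniqueness for Fokker--Planck equations
with measurable coefficients and applications to the fast diffusion equation,
Electron. J. Probab. 17 (2012).

\bibitem{BRR} Ph. Blanchard, M. R\"ockner, F. Russo, Probabilistic
representation for solutions of an irregular porous media type equation, Ann.
Probab. 38 (2010).

\bibitem{Br} H. Brezis, Op\'erateurs maximaux monotones et semi-groupes de
contractions dans les espaces de Hilbert, North-Holland, 1973.

\bibitem{BC} H. Brezis, M. G. Crandall, Uniqueness of solutions of the
initial-value problem for $u_t-\Delta\varphi(u)=0$, J. Math. Pures Appl. 58
(1979).

\bibitem{dC} S. D. da Cunha, R. R. Vidigal, L. R. da Silva, R. Dickman,
Diffusion in stochastic sandpiles, arXiv:0906.1392.

\bibitem{Dh} D. Dhar, Self-organized critical state of sandpile automaton
models, Phys. Rev. Lett. 64 (1990).

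\bibitem{DP} D. Dhar, P. Pradhan, Probability distribution of residence times
of grains in sandpile models, J. Stat. Mech. (2004), P05002;
arXiv:cond-mat/0404019.

\bibitem{FOT} M. Fukushima, Y. Oshima, M. Takeda, Dirichlet Forms and Symmetric
Markov Processes, 2nd ed., de Gruyter, 2011.

\bibitem{FS} T. Funaki, H. Spohn, Motion by mean curvature from the
Ginzburg--Landau $\nabla\phi$ interface model, Comm. Math. Phys. 185 (1997).

\bibitem{GQ} J. Gravner, J. Quastel, Internal DLA and the Stefan problem, Ann.
Probab. 28 (2000).

\bibitem{Gy} I. Gy\"ongy, Mimicking the one-dimensional marginal distributions
of processes having an It\^o differential, Probab. Theory Related Fields 71
(1986).

\bibitem{JLS} M. D. Jara, C. Landim, S. Sethuraman, Nonequilibrium fluctuations
for a tagged particle in mean-zero one-dimensional zero-range processes,
Probab. Theory Related Fields 145 (2009).

\bibitem{JR} A. A. J\'arai, F. Redig, Infinite volume limit of the Abelian
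sandpile model in dimensions $d\ge3$, Probab. Theory Related Fields 141 (2008);
arXiv:math/0408060, Section 9 and Appendix.

\bibitem{JM} B. Jourdain, S. M\'el\'eard, Propagation of chaos and fluctuations
for a moderate model with smooth initial data, Ann. Inst. H. Poincar\'e Probab.
Statist. 34 (1998).

\bibitem{Ma} S. S. Manna, Two-state model of self-organized criticality, J.
Phys. A 24 (1991).

\bibitem{McK} H. P. McKean, A class of Markov processes associated with
nonlinear parabolic equations, Proc. Nat. Acad. Sci. USA 56 (1966).

\bibitem{Re} F. Rezakhanlou, Propagation of chaos for symmetric simple
exclusions, Comm. Pure Appl. Math. 47 (1994).

\bibitem{Ro} L. T. Rolla, Activated random walks on $\Z^d$, Probab. Surveys 17
(2020).

\bibitem{Zh} Y.-C. Zhang, Scaling theory of self-organized criticality, Phys.
Rev. Lett. 63 (1989).

\end{thebibliography}

\end{document}
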